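\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\cb}{\check{\beta}}
\newcommand{\one}{\mathbf{1}}

\title{GEE analysis of clustered binary data\\ with nearly as many covariates as clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

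\begin{document}
\maketitle

\begin{abstract}
Generalized estimating equations (GEE) for clustered binary data are known to give valid inference when the number of covariates $p$ and the number of clusters $n$ satisfy $p^3=o(n)$ [Wang, \textit{Ann. Statist.} \textbf{39} (2011) 389--417]. Under the same regularity conditions, we determine the largest range in which such inference is possible. A symmetrized GEE estimator, computed from three convex minimizations and one cross-fitted scoring step, has the classical normal limit whenever $p\log n=o(n)$. The sandwich formula and the Wald test are valid throughout this range, and no sparsity is required. If $p\log n/n$ does not tend to zero, there are designs and linear contrasts for which no estimator is $\sqrt n$-consistent. We also find the exact growth conditions for the ordinary GEE estimator: $p^3=o(n^2)$ for existence and consistency, and $p^2=o(n)$ for asymptotic normality.
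\end{abstract}

\section{Introduction}

Confidence intervals for regression coefficients usually rest on a normal approximation, so it matters how many covariates that approximation can tolerate. For correlated binary responses, the standard method is the generalized estimating equations (GEE) approach of Liang and Zeger (1986), which models the marginal means and leaves the joint distribution within a cluster unspecified. Its theory for a fixed number $p$ of covariates is due to Xie and Yang (2003) and Balan and Schiopu-Kratina (2005). Wang (2011) let $p$ grow with the number $n$ of clusters. She proved that the GEE estimator exists and is consistent if $p^2=o(n)$, and that its linear contrasts are asymptotically normal, with a valid sandwich variance, if $p^3=o(n)$.

More is known for independent observations. Portnoy (1988) identified $p^2=o(n)$ as the condition for asymptotic normality of maximum likelihood estimators in exponential families, and He and Shao (2000) came within a logarithm of it for a class of M-estimators that includes logistic regression. The work closest to ours is Lin, Su, Mou, Ding and Wainwright (2024). For Z-estimators based on i.i.d.\ data, under tail conditions on the estimating function and its derivatives, they showed that the plug-in estimator breaks down near $p=n^{1/2}$ and that the jackknife restores normality up to about $p=n^{2/3}$.

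Corrections of higher order go further in other settings. Koltchinskii (2022) reaches $p=n^a$, for any $a<1$, for sufficiently smooth functionals in certain parametric models. Bonhomme, Jochmans and Weidner (2024) remove incidental parameter bias to any fixed order in likelihood models. Chang and Kuchibhotla (2026) treat smooth functionals of a mean and reach $p\log^2n=o(n)$ for precision matrices and linear projection parameters. These methods use either a fully specified model or bounds on high-order derivatives that Wang's conditions do not supply. For logistic regression with Gaussian or similarly regular random covariates, see Sur and Cand\`es (2019) and Chardon, Lerasle and Mourtada (2024).

This paper asks how large $p$ can be under Wang's conditions alone, first for the ordinary GEE estimator and then for an arbitrary estimator. The answers are as follows.
\begin{center}
\begin{tabular}{lcc}
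\hline
Property & Wang (2011) & Exact condition\\
\hline
The GEE estimator exists and is consistent & $p^2=o(n)$ & $p^3=o(n^2)$\\
The GEE estimator has the classical normal limit & $p^3=o(n)$ & $p^2=o(n)$\\
Some estimator has the classical normal limit & $p^3=o(n)$ & $p\log n=o(n)$\\
\hline
\end{tabular}
\end{center}
Each condition in the last column is sufficient. It is also necessary, in the sense that for every sequence $p\le n$ violating it, the property fails in some model satisfying the regularity conditions. The second row is what the results for independent data would suggest. The third row is our main result, and to our knowledge it is new even for logistic regression with independent responses.

The estimator attaining the third row does not estimate any bias term. It uses the fact that, under the logit link, the mean of a Pearson residual is an odd function of the error in the linear predictor. A scoring step from an initial estimator with a symmetrically distributed error therefore has no bias at any order. We construct such an initial estimator by minimizing a convex loss with random margins.

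Several of the ingredients have precedents. Powell (1986) restored symmetry by trimming in censored regression. Friedman, Hastie and Tibshirani (2000) related the logit model to the exponential loss, and Fithian and Hastie (2014) used response-dependent random selection to tilt a logit model. We use cross-fitting as in Chernozhukov et al.\ (2018), with separate subsamples for separate nuisance quantities as in Newey and Robins (2018).

Section 2 sets up the model. Section 3 defines the new estimator and proves the positive results. Section 4 shows that the three growth conditions are sharp, and Section 5 discusses the scope of the results. The lemmas are proved in the Appendix.

\section{Generalized estimating equations}

There are $n$ independent clusters of fixed size $m$. Cluster $i$ has binary responses $Y_i=(Y_{i1},\ldots,Y_{im})^T$ and a nonrandom $m\times p$ covariate matrix $X_i=(X_{i1},\ldots,X_{im})^T$. With $\sigma(t)=1/(1+e^{-t})$, the marginal model is
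\[
P(Y_{ij}=1)=\sigma(\theta_{ij}),\qquad \theta_{ij}=X_{ij}^T\beta_0 .
\]
The dimension $p$, the covariates and $\beta_0$ may depend on $n$. Put
\[
w(t)=[\sigma(t)\{1-\sigma(t)\}]^{1/2}=\frac1{2\cosh(t/2)},\qquad
\eps_{ij}(\beta)=\frac{Y_{ij}-\sigma(X_{ij}^T\beta)}{w(X_{ij}^T\beta)} .
\]
Let $\eps_i(\beta)$ be the vector of Pearson residuals $\eps_{ij}(\beta)$, and let $W_i(\beta)$ be the diagonal matrix with entries $w_{ij}(\beta)=w(X_{ij}^T\beta)$. We omit the argument when it is $\beta_0$. Given an estimated working correlation matrix $\hR$, the \emph{ordinary GEE estimator} $\hb$ is a root of
\begin{equation}\label{gee}
S_n(\beta)=\sum_{i=1}^nX_i^TW_i(\beta)\hR^{-1}\eps_i(\beta).
\end{equation}

In terms of the signs $s_{ij}=2Y_{ij}-1$, we have
\begin{equation}\label{sign}
P(s_{ij}=s)=w_{ij}e^{s\theta_{ij}/2}\quad(s=\pm1),\qquad
\eps_{ij}(\beta)=s_{ij}\exp(-s_{ij}X_{ij}^T\beta/2).
\end{equation}
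Hence $\E\eps_{ij}=0$, $\E|\eps_{ij}|=2w_{ij}$ and
\begin{equation}\label{odd}
\eps_{ij}(\beta_0+v)=\eps_{ij}\cosh(X_{ij}^Tv/2)-|\eps_{ij}|\sinh(X_{ij}^Tv/2).
\end{equation}
The mean of (\ref{odd}) is $-2w_{ij}\sinh(X_{ij}^Tv/2)$, which is odd in $v$.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and set
\[
|v|_X=\max_{i,j}|X_{ij}^Tv|,\qquad h=\frac{p\log n}{n}.
\]
The letter $C$ stands for positive constants not depending on $n$. Inequalities are asserted for all sufficiently large $n$.

\section{Asymptotic properties when $p\log n=o(n)$}

\subsection{The symmetrized GEE estimator}

Choose a positive sequence $q$ with
\begin{equation}\label{tune}
q\to0,\qquad h/q^2\to0 .
\end{equation}
When $h\to0$, one may take $q=h^{1/4}$, which involves no unknown constant. Let $\rho(t)=t_+-\arctan t_+$, where $t_+=\max(t,0)$. This function is convex and vanishes on $(-\infty,0]$. It satisfies $0\le\rho'\le1$, and $\rho''(t)=2t_+/(1+t_+^2)^2$ is Lipschitz and positive on $(0,\infty)$.

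\emph{Step 1.} Assign each cluster uniformly at random to one of three folds $F_1,F_2,F_3$. For each $i$, draw $J_i$ uniformly from $\{1,\ldots,m\}$ and $U_i$ uniformly from $(0,1)$. All these draws are independent of each other and of the data. Write $x_i=X_{iJ_i}$ and $s_i=s_{iJ_i}$.

\emph{Step 2.} For $k=1,2,3$, let the initial estimator $\tb_k$ minimize the convex function
\begin{equation}\label{pilot}
\beta\mapsto\sum_{i\in F_k}\rho\{2\log(q/U_i)-s_ix_i^T\beta\}.
\end{equation}

\emph{Step 3.} With fold indices read modulo 3, put
\begin{align}
\widehat H_k&=\sum_{i\in F_k}X_i^TW_i(\tb_{k+2})\hR^{-1}W_i(\tb_{k+2})X_i,\notag\\
\cb_k&=\tb_{k+1}+\widehat H_k^{-1}\sum_{i\in F_k}X_i^TW_i(\tb_{k+2})\hR^{-1}\eps_i(\tb_{k+1}).\label{step}
\end{align}
The \emph{symmetrized GEE estimator} is $\cb=(\cb_1+\cb_2+\cb_3)/3$.

Formula (\ref{step}) is a Fisher scoring step for (\ref{gee}) in which the responses, the starting value and the weights come from three different folds. The matrix $\hR$ may depend on all the data. If (\ref{pilot}) has no unique minimizer, or a matrix to be inverted is singular, the corresponding estimator is set to zero. We shall see that this has vanishing probability.

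\subsection{Existence and consistency}

We use the conditions of Wang (2011), omitting her compactness assumption on the parameter space:
\begin{itemize}
\item[(A1)] $\max_{i,j}\|X_{ij}\|=O(\sqrt p)$;
\item[(A2)] the probabilities $\sigma(\theta_{ij})$ are bounded away from 0 and 1;
\item[(A3)] the eigenvalues of $n^{-1}\sum_iX_i^TX_i$ lie in a fixed interval $[b_3,b_4]\subset(0,\infty)$;
\item[(A4)] the $Y_i$ have a common correlation matrix $R_0$ with eigenvalues bounded away from zero, and $\|\hR^{-1}-\bR^{-1}\|=O_p(\sqrt{p/n})$ for a fixed positive definite matrix $\bR$, which may differ from $R_0$.
\end{itemize}
For $\cb$ we need only the weaker condition (A4$'$), in which $O_p(\sqrt{p/n})$ is replaced by $o_p(1)$.

Write $\hQ=\hR^{-1}$ and $\bQ=\bR^{-1}$, and define
\begin{gather*}
\bS=\sum_iX_i^TW_i\bQ\eps_i,\qquad \bH=\sum_iX_i^TW_i\bQ W_iX_i,\qquad
\bM=\sum_iX_i^TW_i\bQ R_0\bQ W_iX_i,\\
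\xi=\bH^{-1}\bS,\qquad \Sigma=\operatorname{Cov}(\xi)=\bH^{-1}\bM\,\bH^{-1}.
\end{gather*}
The eigenvalues of $\bH/n$, $\bM/n$ and $n\Sigma$ are bounded away from zero and infinity, and the $\eps_{ij}$ are uniformly bounded. For vectors $v_i\in\mathbb R^m$ and $m\times m$ matrices $B_i$, (A3) gives
\begin{equation}\label{basic}
\Big\|\sum_iX_i^Tv_i\Big\|^2\le Cn\sum_i\|v_i\|^2,\qquad
\Big\|\sum_iX_i^TB_iX_i\Big\|\le Cn\max_i\|B_i\| .
\end{equation}

The first two lemmas control random weighted Gram matrices and the linear term $\xi$. The third expands the estimating function.

\begin{lemma}\label{mat}
Assume \textup{(A1)}, \textup{(A3)} and $h\le\omega\le1$. Let $B_i$ be independent, uniformly bounded random $m\times m$ matrices with $P(B_i\ne0)\le C\omega$. With probability at least $1-2/n$,
\[
\Big\|\sum_iX_i^T(B_i-\E B_i)X_i\Big\|\le Cn\sqrt{\omega h}.
\]
\end{lemma}

\begin{lemma}\label{lin}
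Assume \textup{(A1)--(A3)}, \textup{(A4$'$)} and $h\to0$. Then $\|\xi\|=O_p(\sqrt{p/n})$, $|\xi|_X=O_p(\sqrt h)$ and $\sum_i\|X_i\xi\|^4=O_p(p^2/n)$. For every sequence of nonzero vectors $\alpha\in\mathbb R^p$, $\alpha^T\xi/(\alpha^T\Sigma\alpha)^{1/2}\to N(0,1)$ in distribution.
\end{lemma}

\begin{lemma}\label{tay}
Assume \textup{(A1)--(A4)} and $h\to0$, and let $D=\bH+\partial S_n(\beta_0)/\partial\beta^T$. Then
\[
\|S_n(\beta_0)-\bS\|=O_p(p),\qquad \|D\|=o_p(n),\qquad \|D\xi\|=O_p(p).
\]
With probability tending to one, all $v$ with $|v|_X\le1$ satisfy
\[
\|S_n(\beta_0+v)-S_n(\beta_0)+(\bH-D)v\|^2\le Cn\sum_i\|X_iv\|^4 .
\]
\end{lemma}

We look for a root near $\beta_0+\xi$. The ball required there is much smaller than a ball centered at $\beta_0$, and all the linear predictors stay close to their true values on it.

\begin{theorem}[Existence and consistency]\label{exist}
Assume \textup{(A1)--(A4)} and $p^3=o(n^2)$. With probability tending to one, $S_n$ has a root $\hb$, and this root satisfies
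\begin{equation}\label{bahadur}
\|\hb-\beta_0-\xi\|=O_p(p/n).
\end{equation}
In particular, $\|\hb-\beta_0\|=O_p(\sqrt{p/n})$ and $|\hb-\beta_0|_X=o_p(1)$.
\end{theorem}

\begin{proof}
Let $\Psi(\eta)=\eta+\bH^{-1}S_n(\beta_0+\xi+\eta)$, and fix $A>0$. On the ball $\|\eta\|\le Ap/n$, we have $|\eta|_X\le CAp^{3/2}/n\to0$. By Lemma \ref{lin}, with probability tending to one, $|\xi+\eta|_X\le1$ on the whole ball. Also, $\sum_i\|X_i\eta\|^4\le Cn|\eta|_X^2\|\eta\|^2$. Since $\bH\xi=\bS$, Lemma \ref{tay} gives
\[
\|\Psi(\eta)\|\le\frac Cn\Big\{\|S_n(\beta_0)-\bS\|+\|D\xi\|+\Big(n\sum_i\|X_i\xi\|^4\Big)^{1/2}\Big\}
+C\Big(\frac{\|D\|}n+|\eta|_X\Big)\|\eta\| .
\]
The first term is $O_p(p/n)$ and does not depend on $A$. The second is $o_p(1)\|\eta\|$, uniformly on the ball. Thus the continuous map $\Psi$ sends the ball into itself with a probability whose lower limit tends to one as $A\to\infty$. Brouwer's theorem then gives a fixed point $\eta$, and $\beta_0+\xi+\eta$ is a root. Taking a root nearest to $\beta_0+\xi$ proves (\ref{bahadur}). The last two claims follow from Lemma \ref{lin} and (A1).
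\end{proof}

\begin{remark}
For $|v|_X\le c\le 1$, the Jacobian of $S_n$ at $\beta_0+v$ is within $Ccn+o_p(n)$ of $-\bH$, by (\ref{basic}) and Lemma \ref{tay}. Hence, for a small constant $c$ and with probability tending to one, $\hb$ is the only root in the convex set $\{\beta:|\beta-\beta_0|_X\le c\}$. When $p^2=o(n)$, it is therefore the root studied by Wang (2011).
\end{remark}

The next lemma is the key to the larger range. It says that, outside an event of probability $O(1/n)$, the error of each initial estimator equals an exactly symmetric random vector.

\begin{lemma}[Symmetry of the initial estimator]\label{sym}
Assume \textup{(A1)--(A3)} and \textup{(\ref{tune})}. Condition on the folds, and suppose that $\sum_{i\in F_k}X_i^TX_i\succeq(b_3n/4)I$. Let $\delta=C_0\sqrt{h/q}$, where $C_0$ is a sufficiently large constant. There is a random vector $z_k$, depending only on $(Y_i,J_i,U_i)_{i\in F_k}$ and having the same distribution as $-z_k$, with the following properties.
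\begin{itemize}
\item[\textup{(i)}] With probability at least $1-C/n$, $\beta_0+z_k$ is the unique minimizer of \textup{(\ref{pilot})} and $|z_k|_X\le\delta$.
\item[\textup{(ii)}] Let $r_{ij}$ be nonrandom odd functions whose derivatives are $1$-Lipschitz and bounded in absolute value by $\delta$. For all real numbers $a_{ij}$,
\[
\E\Big\{\sum_{i=1}^n\sum_{j=1}^ma_{ij}r_{ij}(X_{ij}^Tz_k)\Big\}^2\le C\frac h{q^2}\sum_{i,j}a_{ij}^2 .
\]
\end{itemize}
The constants do not depend on the folds.
\end{lemma}

\subsection{Asymptotic normality}

For the ordinary estimator, the remainder in (\ref{bahadur}) is $o_p(n^{-1/2})$ when $p^2=o(n)$. Together with Lemma \ref{lin}, this gives the following result.

\begin{corollary}\label{ordn}
Assume \textup{(A1)--(A4)} and $p^2=o(n)$. For every sequence of nonzero vectors $\alpha$, $\alpha^T(\hb-\beta_0)/(\alpha^T\Sigma\alpha)^{1/2}\to N(0,1)$ in distribution.
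\end{corollary}

Our main theorem gives the same limit for $\cb$ under a much weaker growth condition.

\begin{theorem}[Asymptotic normality]\label{main}
Assume \textup{(A1)--(A3)}, \textup{(A4$'$)} and $p\log n=o(n)$, and let $q$ satisfy \textup{(\ref{tune})}. There are events $\mathcal G_n$ with $P(\mathcal G_n)\to1$ such that
\begin{equation}\label{rem}
\sup_{\|\alpha\|=1}\E\big[\{\alpha^T(\cb-\beta_0-\xi)\}^2\,1_{\mathcal G_n}\big]=o(n^{-1}).
\end{equation}
Consequently $\|\cb-\beta_0\|=O_p(\sqrt{p/n})$ and, for every sequence of nonzero vectors $\alpha$,
\begin{equation}\label{clt}
\frac{\alpha^T(\cb-\beta_0)}{(\alpha^T\Sigma\alpha)^{1/2}}\to N(0,1)\quad\text{in distribution}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{mat} with $\omega=1$, with probability tending to one the folds satisfy
\begin{equation}\label{bal}
\sum_{i\in F_k}X_i^TX_i\succeq\frac{b_3n}4I,\qquad
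\Big\|\sum_{i\in F_k}X_i^TW_i\bQ W_iX_i-\frac{\bH}3\Big\|\le Cn\sqrt h,\qquad k=1,2,3 .
\end{equation}
Choose nonrandom $t_n\to0$ with $P(\|\hQ-\bQ\|\le t_n)\to1$. Let $\mathcal G_n$ be the event on which (\ref{bal}) holds, the conclusion of Lemma \ref{sym}(i) holds for all three folds, and $\|\hQ-\bQ\|\le t_n$. Then $P(\mathcal G_n)\to1$.

Fix folds satisfying (\ref{bal}), and fix $k$. Put $z=z_{k+1}$, $z^*=z_{k+2}1\{|z_{k+2}|_X\le\delta\}$ and $W_i^*=W_i(\beta_0+z^*)$. The diagonal entries $w^*_{ij}$ of $W_i^*$ satisfy $|w_{ij}^*-w_{ij}|\le\delta/8$, because $|w'|\le1/8$. Until the last paragraph of the proof, expectations are conditional on the folds and on $z^*$, and sums over $i$ run over $F_k$. Under this conditioning the $W_i^*$ are nonrandom, while $z$ and $(Y_i)_{i\in F_k}$ are independent and retain their distributions.

We first control the nonlinear part of the scoring step. Let $\bar t$ denote $t$ truncated to $[-\delta,\delta]$, and let $r_{ij}$ be the odd function with $r_{ij}'(t)=w_{ij}^*-w_{ij}\cosh(\bar t/2)$. These functions satisfy the hypotheses of Lemma \ref{sym}(ii), and $r_{ij}(t)=w_{ij}^*t-2w_{ij}\sinh(t/2)$ for $|t|\le\delta$. With $d_{ij}=X_{ij}^Tz$, define the vector $\zeta_i$ by
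\[
\zeta_{ij}=r_{ij}(d_{ij})+\big[\eps_{ij}\{\cosh(\bar d_{ij}/2)-1\}-(|\eps_{ij}|-2w_{ij})\sinh(\bar d_{ij}/2)\big].
\]
Given $z$, the terms in square brackets have mean zero, are independent across clusters and are bounded by $C\delta$. Together with Lemma \ref{sym}(ii), this shows that, for nonrandom $a_i\in\mathbb R^m$,
\begin{equation}\label{zeta}
\E\Big(\sum_ia_i^T\zeta_i\Big)^2\le C\frac h{q^2}\sum_i\|a_i\|^2 .
\end{equation}
For any $m\times m$ matrix $Q$, let
\[
H(Q)=\sum_iX_i^TW_i^*QW_i^*X_i,\qquad V(Q)=\sum_iX_i^TW_i^*Q(\eps_i+\zeta_i).
\]
If $|z|_X\le\delta$, then (\ref{odd}) gives $W_i^*X_iz+\eps_i(\beta_0+z)=\eps_i+\zeta_i$. By (\ref{basic}) and (\ref{bal}), $\|H(\bQ)-\bH/3\|\le Cn\delta$, so $H(Q)$ is invertible when $\|Q-\bQ\|\le t_n$. It follows that
\begin{equation}\label{repr}
\cb_k-\beta_0=H(\hQ)^{-1}V(\hQ)\qquad\text{on }\mathcal G_n .
\end{equation}

Next we evaluate the right side of (\ref{repr}) with $\bQ$ in place of $\hQ$. For a unit vector $\alpha$, put
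\[
a_i=\bQ W_i^*X_iH(\bQ)^{-1}\alpha,\qquad a_i^0=3\bQ W_iX_i\bH^{-1}\alpha,\qquad \bS_k=\sum_iX_i^TW_i\bQ\eps_i .
\]
Since $\|H(\bQ)^{-1}-3\bH^{-1}\|\le C\delta/n$, we have $\sum_i\|a_i\|^2\le C/n$ and $\sum_i\|a_i-a_i^0\|^2\le C\delta^2/n$. Therefore
\begin{equation}\label{atQ}
\alpha^T\{H(\bQ)^{-1}V(\bQ)-3\bH^{-1}\bS_k\}=\sum_ia_i^T\zeta_i+\sum_i(a_i-a_i^0)^T\eps_i
\end{equation}
has second moment at most $Ch/(q^2n)$.

Because $\hQ$ may depend on all the data, we also need a bound that is uniform in $Q$. Write $Q=\bQ+\sum_\nu c_\nu E_\nu$, where the $E_\nu$ are the $m^2$ matrix units and $|c_\nu|\le t_n$. The matrices $\Gamma_\nu=H(\bQ)^{-1}H(E_\nu)$ are nonrandom and bounded, and
\[
\alpha^TH(Q)^{-1}V(Q)=\sum_{l\ge0}\alpha^T\Big(-\sum_\nu c_\nu\Gamma_\nu\Big)^lH(\bQ)^{-1}\Big\{V(\bQ)+\sum_\nu c_\nu V(E_\nu)\Big\}.
\]
By (\ref{zeta}), $\E\{a^TV(Q')\}^2\le Cn\|a\|^2\|Q'\|^2$ for nonrandom $a$ and $Q'$. In the displayed power series in $(c_\nu)$, the $L^2$ norms of the coefficients of degree $l$ therefore sum to at most $C^{l+1}n^{-1/2}$. Minkowski's inequality yields
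\begin{equation}\label{unif}
\E\sup_{\|Q-\bQ\|\le t_n}\big[\alpha^T\{H(Q)^{-1}V(Q)-H(\bQ)^{-1}V(\bQ)\}\big]^2\le Ct_n^2/n .
\end{equation}

Now combine (\ref{repr})--(\ref{unif}), remove the conditioning and average over $k$. Since $\sum_k\bS_k=\bS$, the left side of (\ref{rem}) is at most $C(h/q^2+t_n^2)/n$. Summing (\ref{rem}) over an orthonormal basis gives $\|\cb-\beta_0-\xi\|=o_p(\sqrt{p/n})$. The remaining claims follow from Lemma \ref{lin}.
\end{proof}

\begin{remark}
Replacing $\alpha$ in (\ref{clt}) by $\bH\,\bM^{-1/2}\alpha$, with $\|\alpha\|=1$, gives the form stated by Wang (2011): $\alpha^T\bM^{-1/2}\bH(\cb-\beta_0)\to N(0,1)$. The leading term $\xi$ uses every observation and none of the auxiliary random variables, so the randomization costs nothing to first order. If $\bR=R_0$, then $\Sigma=\bH^{-1}$ is the optimal GEE covariance. For $m=1$, it is the inverse Fisher information.
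\end{remark}

\subsection{Sandwich covariance estimator and Wald test}

For $b\in\mathbb R^p$, the sandwich estimator is $\widehat\Sigma(b)=\widehat H(b)^{-1}\widehat M(b)\widehat H(b)^{-1}$, where
\[
\widehat H(b)=\sum_{i=1}^nX_i^TW_i(b)\hQ W_i(b)X_i,\qquad
\widehat M(b)=\sum_{i=1}^nX_i^TW_i(b)\hQ\eps_i(b)\eps_i(b)^T\hQ W_i(b)X_i .
\]

\begin{theorem}\label{sand}
Assume \textup{(A1)--(A3)}, \textup{(A4$'$)} and $p\log n=o(n)$. If $b$ is any estimator with $|b-\beta_0|_X=o_p(1)$, then $\|\widehat\Sigma(b)-\Sigma\|=o_p(n^{-1})$.
\end{theorem}

\begin{proof}
Replacing $(b,\hQ)$ by $(\beta_0,\bQ)$ changes the $m\times m$ matrix between $X_i^T$ and $X_i$ in each sum by $o_p(1)$, uniformly in $i$. By (\ref{basic}), it changes each sum by $o_p(n)$. The first sum becomes $\bH$. The second becomes a sum with mean $\bM$, and Lemma \ref{mat} shows that it is within $O_p(n\sqrt h)=o_p(n)$ of $\bM$. The claim follows because $\|\bH^{-1}\|\le C/n$ and $\|\bM\|\le Cn$.
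\end{proof}

\begin{corollary}\label{wald}
Under the conditions of Theorem \ref{main}, let $\widehat\Sigma=\widehat\Sigma(\tb_1)$. Then \textup{(\ref{clt})} holds with $\widehat\Sigma$ in place of $\Sigma$. If $L$ is an $l\times p$ matrix of rank $l$, with $l$ fixed, then
\[
\{L(\cb-\beta_0)\}^T(L\widehat\Sigma L^T)^{-1}L(\cb-\beta_0)\to\chi^2_l\quad\text{in distribution}.
\]
Under the conditions of Corollary \ref{ordn}, the same statements hold for $\hb$ and $\widehat\Sigma(\hb)$.
\end{corollary}

\begin{proof}
Put $L_0=(L\Sigma L^T)^{-1/2}L$, so that $\|L_0\|^2\le Cn$. By (\ref{clt}) and the Cram\'er--Wold device, $L_0(\cb-\beta_0)\to N(0,I_l)$. Lemma \ref{sym}(i) and Theorem \ref{sand} give $L_0\widehat\Sigma L_0^T\to I_l$ in probability, and Slutsky's lemma applies. For $\hb$, use Corollary \ref{ordn} and Theorem \ref{exist} instead.
\end{proof}

\begin{example}[Unstructured working correlation]
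Let $\hR=n^{-1}\sum_i\eps_i(\tb_1)\eps_i(\tb_1)^T$. Since $|\tb_1-\beta_0|_X=o_p(1)$, we have $\hR=n^{-1}\sum_i\eps_i\eps_i^T+o_p(1)=R_0+o_p(1)$. For a fixed positive definite $R_0$, condition (A4$'$) thus holds with $\bR=R_0$. The optimal GEE covariance is therefore attained throughout the range $p\log n=o(n)$.
\end{example}

\section{Sharpness of the growth conditions}

The counterexamples are built on a grouped design in the spirit of Neyman and Scott (1948). Let $u_1,\ldots,u_p$ be the coordinate vectors of $\mathbb R^p$, and let $\one$ be their sum. In the design $\mathcal D_K$, we have $m=1$ and $\hR=1$. For each $g\le p$, a group of $K$ observations has covariate vector $\sqrt p\,u_g$, and the other $n-Kp$ observations have covariate vector zero. Conditions (A1), (A3) and (A4) hold provided that $n/C\le Kp\le n$.

Write $\lambda_g=\sqrt p\,u_g^T\beta$ for the logit in group $g$, $\lambda_g^0$ for its true value and $\bar Y_g$ for the mean response in the group. The estimating equations are $\sigma(\lambda_g)=\bar Y_g$. We consider the unit vector $\alpha=\one/\sqrt p$, for which $\alpha^T\beta=p^{-1}\sum_g\lambda_g$.

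\subsection{Arbitrary estimators}

The following lower bound uses two priors with matching moments, as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

\begin{theorem}\label{lower}
Suppose that $p\le n$ and $\liminf p\log n/n>0$, and let $0<\gamma<1/2$. There are designs, unit vectors $\alpha$ and parameter sets $\mathcal B_n$, on which \textup{(A1)--(A4)} hold uniformly, such that
\[
\liminf_{n\to\infty}\ \inf_{\widehat\tau}\ \sup_{\beta_0\in\mathcal B_n}P_{\beta_0}\big(|\widehat\tau-\alpha^T\beta_0|\ge n^{-\gamma}\big)\ge\frac12 .
\]
The infimum is over all estimators, including randomized ones. Moreover, for $\beta_0\in\mathcal B_n$, the probability that $S_n$ has a root tends to zero.
\end{theorem}

\begin{proof}
Use $\mathcal D_K$ with $K=\lfloor\min\{n/p,(\gamma/4)\log n\}\rfloor$, so that $n/C\le Kp\le n$. Let $\mathcal B_n$ be the set of parameters for which every $\sigma(\lambda_g)$ lies in $[1/8,1/4]$.

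Put $y_l=1/8+l/\{8(K+1)\}$ for $0\le l\le K+1$. Let $\Pi_0$ give mass $2^{-K}\binom{K+1}l$ to $y_l$ for even $l$, and let $\Pi_1$ do the same for odd $l$. These are probability measures. For a smooth function $f$, the mean value theorem for finite differences gives
\[
\Big|\int f\,d\Pi_0-\int f\,d\Pi_1\Big|=2^{-K}\{8(K+1)\}^{-K-1}|f^{(K+1)}(y)|
\]
for some $y\in[1/8,1/4]$. In particular, $\Pi_0$ and $\Pi_1$ agree on polynomials of degree at most $K$. Draw the probabilities $\sigma(\lambda_g^0)$ independently from $\Pi_\iota$. The likelihood of each group is a polynomial of degree $K$, so the marginal distribution of the data is the same for $\iota=0$ and $\iota=1$.

Let $\mu_\iota=\int\logit\,d\Pi_\iota$. On $[1/8,1/4]$,
\[
|\logit^{(K+1)}(y)|\ge K!\{y^{-K-1}-(1-y)^{-K-1}\}\ge K!\,4^{K+1}/2 .
\]
Therefore
\[
d:=|\mu_0-\mu_1|\ge\frac{K!}{\{4(K+1)\}^{K+1}}\ge\frac{(4e)^{-K-1}}{K+1}\ge e^{-3(K+1)}\ge e^{-3}n^{-3\gamma/4}.
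\]
Under prior $\iota$, we have $\alpha^T\beta_0=\mu_\iota+O_p(p^{-1/2})$, and both $p^{-1/2}$ and $n^{-\gamma}$ are $o(d)$. The probability that $|\widehat\tau-\alpha^T\beta_0|<n^{-\gamma}$ is thus at most $P(|\widehat\tau-\mu_\iota|<d/2)+o(1)$. The events on the right, for $\iota=0,1$, are disjoint and are evaluated under the same distribution. One of them has probability at most $1/2$, which proves the bound.

Finally, each group has only zero responses with probability at least $(3/4)^K\ge n^{-1/8}$. Since $pn^{-1/8}\to\infty$, some $\bar Y_g$ is zero with probability tending to one, and then there is no root.
\end{proof}

\subsection{The ordinary GEE estimator}

In view of Theorem \ref{lower}, and by passing to subsequences, it remains to consider $h\to0$. We need the following standard expansion.

\begin{lemma}\label{bias}
Suppose that $p\to\infty$, $p\le n$, $K/\log n\to\infty$ and $\max_g|\lambda_g^0|\le3$. Let $K\bar Y_g$ be independent binomial variables with $K$ trials and success probabilities $\sigma(\lambda^0_g)$. Then $\max_g|\bar Y_g-\sigma(\lambda_g^0)|=o_p(1)$ and
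\[
\frac1p\sum_g(\logit\bar Y_g-\lambda_g^0)=\frac1p\sum_g\frac{\bar Y_g-\sigma(\lambda_g^0)}{w^2(\lambda_g^0)}+\frac1{Kp}\sum_g\sinh\lambda_g^0+o_p(K^{-1}).
\]
\end{lemma}

\begin{theorem}\label{fail}
Suppose that $p\log n=o(n)$.
\begin{itemize}
\item[\textup{(a)}] If $\liminf p^2/n>0$, there are a model satisfying \textup{(A1)--(A4)} and unit vectors $\alpha$ such that, with probability tending to one, $S_n$ has a unique root $\hb$, and
\[
\frac{\alpha^T(\hb-\beta_0)}{(\alpha^T\Sigma\alpha)^{1/2}}=Z_n+\{\sinh(1/2)+o_p(1)\}\frac p{\sqrt n},
\]
where $Z_n\to N(0,1)$ in distribution.
\item[\textup{(b)}] If $\liminf p^3/n^2>0$, there is a model with $m=2$ satisfying \textup{(A1)--(A4)} in which, with probability tending to one, $S_n$ has no root in $\mathbb R^p$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Use $\mathcal D_K$ with $K=\lfloor n/p\rfloor$ and $\lambda_g^0=1$. The root is given by $\lambda_g=\logit\bar Y_g$, and $\Sigma=I/\{Kp\,w^2(1)\}$. The first term on the right in Lemma \ref{bias} is $\alpha^T\xi$. The claim follows from Lemma \ref{lin} and the identity $w(1)\sinh1=\sinh(1/2)$.

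(b) Let all responses be independent, and let $\hR=\bR$ be the $2\times2$ correlation matrix with off-diagonal entry $1/2$. Put $K=\lfloor cn/p\rfloor$, where $c\in(0,1/4]$ will be chosen later. The design has the following clusters:
\begin{itemize}
\item for each $g\le p$, a group of $K$ clusters with $X_{i1}=X_{i2}=\sqrt p\,u_g$;
\item $2K$ clusters of type A, with $(X_{i1},X_{i2})=(\one,3\cdot\one)$;
\item $K$ clusters of type B, with $(X_{i1},X_{i2})=(-2\cdot\one,4\cdot\one)$.
\end{itemize}
The remaining clusters have $X_i=0$. Then $\sum_iX_i^TX_i=2KpI+40K\one\one^T$, so (A1) and (A3) hold. Let $\lambda_g^0-p^{-1/2}$ equal $2$ for $\lfloor p/3\rfloor$ groups, $-1$ for $2\lfloor p/3\rfloor$ groups and $0$ for the others. The true value of $t=\one^T\beta=p^{-1/2}\sum_g\lambda_g$ is then $1$, so (A2) holds. Also,
\[
p^{-1}\sum_g\sinh\lambda_g^0\to\mu:=(\sinh2-2\sinh1)/3>0 .
\]

Multiply $S_n$ by $3/4$, which turns $\bQ$ into the matrix with diagonal entries $1$ and off-diagonal entries $-1/2$. Group $g$ contributes $K\sqrt p\{\bar Y_g-\sigma(\lambda_g)\}u_g$, where $\bar Y_g$ now averages $2K$ responses. A cluster with covariates $(a\one,b\one)$ contributes $\one$ times
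\[
a\,w(at)\{\eps_{i1}(\beta)-\eps_{i2}(\beta)/2\}+b\,w(bt)\{\eps_{i2}(\beta)-\eps_{i1}(\beta)/2\}.
\]
For both types, $|a|\ge1$ and $b-|a|=2$. By (\ref{sign}) and the formula $w(t)=e^{-|t|/2}/(1+e^{-|t|})$, every term except $-a\,w(at)\eps_{i2}(\beta)/2$ is bounded uniformly in $t$. That term is $(a/2)(1-Y_{i2})e^{|t|}+O(1)$ for $t\ge0$, and $-(a/2)Y_{i2}e^{|t|}+O(1)$ for $t\le0$. The two types together therefore contribute $KG(t)\one$, where
\[
G(t)=(\bar Y_B-\bar Y_A)e^{|t|}+O(1)\qquad\text{uniformly in }t\in\mathbb R .
\]
Here $\bar Y_A$ and $\bar Y_B$ are the means of $Y_{i2}$ over the two types. Since $\bar Y_B-\bar Y_A\to\sigma(4)-\sigma(3)>0$ in probability, there is an absolute constant $C_1$ such that, with probability tending to one, $G(t)\ge|t|-C_1$ for all $t$. We work on this event, intersected with the event that every $\bar Y_g$ lies in $[\sigma(-4),\sigma(4)]$.

A root must satisfy $\sigma(\lambda_g)=\bar Y_g+G(t)/\sqrt p$ for all $g$. With $\widehat t=p^{-1/2}\sum_g\logit\bar Y_g$, this implies
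\[
t-\widehat t=p^{-1/2}\sum_g\big[\logit\{\bar Y_g+G(t)/\sqrt p\}-\logit\bar Y_g\big].
\]
If $G(t)\ge0$, then $\logit'\ge1$ gives $t-\widehat t\ge G(t)\ge|t|-C_1$, so $\widehat t\le C_1$. If $G(t)<0$, then $|t|\le C_1$ and $|G(t)|\le C_1$, and the mean value theorem bounds $|t-\widehat t|$ by an absolute constant. Thus a root can exist only if $\widehat t\le C_2$, where $C_2$ does not depend on $c$. On the other hand, Lemma \ref{bias} gives
\[
\widehat t=1+O_p(K^{-1/2})+\{\mu+o_p(1)\}\frac{\sqrt p}{2K},\qquad \frac{\sqrt p}K\ge\frac{p^{3/2}}{cn}.
\]
For $c$ small enough, $P(\widehat t>C_2)\to1$.
\end{proof}

\section{Discussions}

The three thresholds have different origins. The bias of the ordinary estimator can have Euclidean norm of order $p/n$, which reaches the standard error $n^{-1/2}$ at $p\asymp n^{1/2}$. A covariate vector of length $\sqrt p$ aligned with this bias has its linear predictor shifted by an amount of order $p^{3/2}/n$. Theorem \ref{fail}(b) shows that such a shift can remove every root when the working correlation is not diagonal. Symmetrization avoids both effects. The last obstruction is that $K$ Bernoulli trials identify only $K$ moments of a mixing distribution, and it affects every estimator once $n/p$ is of order $\log n$.

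The necessity statements concern the worst design allowed by (A1)--(A4), and particular designs may permit a larger $p$. Our results are asymptotic, and we have not studied the choice of $q$ in finite samples. The construction also depends on the logit link through (\ref{sign}). Whether $p\log n=o(n)$ suffices for other links, and how the thresholds change when $m$ grows, are left open.

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use two published inequalities. The first is the matrix Bernstein inequality [Tropp (2012), Theorem 1.6]. If $Z_i$ are independent centered $p\times p$ matrices with $\|Z_i\|\le b$, and both $\|\sum\E Z_iZ_i^T\|$ and $\|\sum\E Z_i^TZ_i\|$ are at most $v$, then
\begin{equation}\label{bern}
P\Big(\Big\|\sum_iZ_i\Big\|\ge t\Big)\le2p\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\end{equation}
The second concerns a uniformly distributed sign vector $s$ [Boucheron, Lugosi and Massart (2013), Theorem 5.3]. Let $s^i$ be $s$ with its $i$th sign reversed. If $\sum_i\{f(s^i)-f(s)\}^2\le v$ for all $s$, then
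\begin{equation}\label{cube}
P(|f-\E f|>t)\le2e^{-t^2/v},\qquad\text{and hence}\qquad\operatorname{Var}f\le2v .
\end{equation}
We also use Schur's bound: the squared operator norm of a matrix with nonnegative entries is at most the product of its largest row sum and its largest column sum.

\begin{proof}[Proof of Lemma \ref{mat}]
Take $Z_i=X_i^T(B_i-\E B_i)X_i$. Then $\|Z_i\|\le Cp$, and both $\E Z_iZ_i^T$ and $\E Z_i^TZ_i$ are bounded above by $Cp\omega X_i^TX_i$. Apply (\ref{bern}) with $b=Cp$, $v=Cnp\omega$ and $t=An\sqrt{\omega h}$. We have $t^2=A^2np\omega\log n$ and $bt\le CAnp\omega$. For a large constant $A$, the bound is at most $2pn^{-2}\le2/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
Write $\xi=\sum_i\xi_i$, where $\xi_i=\bH^{-1}X_i^TW_i\bQ\eps_i$. The variables $\alpha^T\xi_i$ are independent and centered, and $|\alpha^T\xi_i|\le C\|X_i\bH^{-1}\alpha\|$. The squares of these bounds sum to at most $C\|\alpha\|^2/n$. Hoeffding's inequality gives
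\[
P(|\alpha^T\xi|>t)\le2\exp\{-nt^2/(C\|\alpha\|^2)\}.
\]
Taking $\alpha=X_{ij}$ yields $|\xi|_X=O_p(\sqrt h)$ and $\E\|X_i\xi\|^4\le Cp^2/n^2$. Also, $\E\|\xi\|^2=\operatorname{Tr}\Sigma\le Cp/n$. Finally, $|\alpha^T\xi_i|/(\alpha^T\Sigma\alpha)^{1/2}\le C\sqrt{p/n}\to0$, so the Lindeberg condition holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tay}]
Let $g_i(d;Q)$ be the vector $W_iQ\eps_i$ evaluated at the linear predictors $\theta_{ij}+d_j$. Then $S_n(\beta_0+v)=\sum_iX_i^Tg_i(X_iv;\hQ)$. The second derivatives of $g_i$ in $d$ are bounded by $C\|Q\|$ when $\max_j|d_j|\le1$. Taylor's formula and (\ref{basic}) prove the last claim of the lemma.

By (\ref{odd}), the Jacobian of $g_i$ at $d=0$ is $-W_iQW_i+B_i(Q)$, where $B_i(Q)$ is linear in $Q$, has mean zero and is bounded by $C\|Q\|$. With $B(Q)=\sum_iX_i^TB_i(Q)X_i$, we have
\[
S_n(\beta_0)-\bS=\sum_iX_i^TW_i(\hQ-\bQ)\eps_i,\qquad D=B(\hQ)-\sum_iX_i^TW_i(\hQ-\bQ)W_iX_i .
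\]
For fixed $Q$, $\E\|\sum_iX_i^TW_iQ\eps_i\|^2\le Cnp$. Expanding $\hQ-\bQ$ in matrix units, as in Wang (2011, Lemma 3.1), gives $\|S_n(\beta_0)-\bS\|=O_p(p)$. The last sum in $D$ has norm $O_p(\sqrt{np})=o_p(n)$, and its product with $\xi$ has norm $O_p(p)$. By linearity, it remains to show that $\|B(Q)\|=o_p(n)$ and $\|B(Q)\xi\|=O_p(p)$ for fixed $Q$. The first bound follows from Lemma \ref{mat}.

For the second, write $B(Q)\xi=\sum_{i,l}v_{il}$, where $v_{il}=X_i^TB_i(Q)X_i\xi_l$. Since $\|X_i\xi_i\|\le Cp/n$, (\ref{basic}) gives $\|\sum_iv_{ii}\|\le Cp$. For $i\ne l$ and $i'\ne l'$, we have $\E v_{il}^Tv_{i'l'}=0$ unless $\{i,l\}=\{i',l'\}$. Hence
\[
\E\Big\|\sum_{i\ne l}v_{il}\Big\|^2\le2\sum_{i\ne l}\E\|v_{il}\|^2\le Cp\sum_{i,l}\E\|X_i\xi_l\|^2\le Cpn\sum_l\E\|\xi_l\|^2\le Cp^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{sym}]
Put $N=nq$. By (\ref{tune}), $p/N\le h/q\to0$.

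\emph{Step 1: symmetric signs.} For $i\in F_k$, let $T_i=2\log(q/U_i)-s_ix_i^T\beta_0$. The objective (\ref{pilot}) at $\beta_0+v$ is $\sum_{i\in F_k}\rho(T_i-s_ix_i^Tv)$. Since $q\to0$, we have $q\exp\{(1+|\theta_{ij}|)/2\}\le1$ for all $i,j$. Thus, for $t\ge-1$ and $s=\pm1$, (\ref{sign}) gives
\begin{equation}\label{key}
P(s_i=s,\ T_i>t\mid J_i=j)=w_{ij}e^{s\theta_{ij}/2}\cdot qe^{-(t+s\theta_{ij})/2}=qw_{ij}e^{-t/2}.
\end{equation}
The right side does not depend on $s$. Let $\mathcal I=\{i\in F_k:T_i>-1\}$, and let $\mathcal T$ be the $\sigma$-field generated by $\mathcal I$ and $(J_i,T_i)_{i\in\mathcal I}$. By (\ref{key}) and the independence of the clusters, the signs $s=(s_i)_{i\in\mathcal I}$ are independent and uniform given $\mathcal T$.

Let $\mathcal I_0=\{i\in F_k:3\le T_i\le4\}$. By (\ref{key}), the probabilities of $i\in\mathcal I$ and of $i\in\mathcal I_0$, given $J_i$, lie between $q/C$ and $Cq$. Apply Lemma \ref{mat} with $\omega=q$ to the matrices whose $(J_i,J_i)$ entry is the indicator of either event and whose other entries are zero. Since $n\sqrt{qh}=o(N)$, the $\mathcal T$-measurable event
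\[
\Omega=\Big\{\sum_{i\in\mathcal I}x_ix_i^T\preceq CN\,I,\quad\sum_{i\in\mathcal I_0}x_ix_i^T\succeq(N/C)\,I\Big\}
\]
has probability at least $1-4/n$. Off $\Omega$, set $z_k=0$. From now on, condition on $\mathcal T$ and suppose that $\Omega$ holds.

\emph{Step 2: an auxiliary minimizer.} Let $\kappa$ be the even convex function with $\kappa(0)=0$ and $\kappa''(t)=\min\{(|t|-1)_+,1\}$. It vanishes on $[-1,1]$. Define
\[
\ell_s(v)=\sum_{i\in\mathcal I}\{\rho(T_i-s_ix_i^Tv)+\kappa(x_i^Tv)\}.
\]
For $i\in\mathcal I_0$, we have $\rho''(T_i-s_it)\ge\min_{[1,6]}\rho''>0$ if $|t|\le2$, and $\kappa''(t)=1$ if $|t|\ge2$. Hence $\nabla^2\ell_s(v)\succeq(N/C)I$ for all $s$ and $v$. Let $z(s)$ be the unique minimizer of $\ell_s$, and set $z_k=z(s)$. Since $\ell_{-s}(-v)=\ell_s(v)$,
\begin{equation}\label{flip}
z(-s)=-z(s).
\end{equation}
In particular, $z_k$ is symmetrically distributed.

\emph{Step 3: the effect of reversing one sign.} Fix $s$, and put $\Delta_i=z(s^i)-z(s)$ and $\Lambda=\|\sum_{i\in\mathcal I}\Delta_i\Delta_i^T\|$. We claim that
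\begin{equation}\label{infl}
\max_i\|\Delta_i\|\le C\sqrt p/N,\qquad\Lambda\le C/N .
\end{equation}
The functions $\ell_s$ and $\ell_{s^i}$ differ in a single $\rho$ term, and $0\le\rho'\le1$. Thus $\nabla\ell_s(z(s^i))=c_ix_i$ with $|c_i|\le2$, and strong convexity gives the first bound.

Let $\mathcal H=\nabla^2\ell_s(z(s))$. Because $\rho''$ and $\kappa''$ are Lipschitz, expanding $\nabla\ell_s$ around $z(s)$ gives
\[
c_ix_i=\mathcal H\Delta_i+\sum_{l\in\mathcal I}R_{li}x_l,\qquad|R_{li}|\le CP_{li},\qquad P_{li}:=(x_l^T\Delta_i)^2 .
\]
The matrix $P=(P_{li})$ satisfies $\sum_lP_{li}\le CN\|\Delta_i\|^2\le Cp/N$ and $\sum_iP_{li}\le Cp\Lambda$. By Schur's bound, $\|P\|^2\le Cp^2\Lambda/N$. For a unit vector $a$, put $y_l=a^T\mathcal H^{-1}x_l$, so that $\sum_{l\in\mathcal I}y_l^2\le C/N$. Then $a^T\Delta_i=c_iy_i-\sum_lR_{li}y_l$, and
\[
\sum_i(a^T\Delta_i)^2\le\frac CN(1+\|P\|^2)\le\frac CN+C\Big(\frac pN\Big)^2\Lambda .
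\]
The supremum of the left side over $a$ is $\Lambda$. As $p/N\to0$, the second bound in (\ref{infl}) follows.

\emph{Step 4: proof of} (i). By (\ref{flip}), $X_{ij}^Tz(s)$ has conditional mean zero. By (\ref{infl}), it satisfies the hypothesis of (\ref{cube}) with $v=Cp/N$. A union bound over the $nm$ observations gives $|z(s)|_X\le\delta$ with conditional probability at least $1-1/n$, provided that $C_0$ is large.

On this event, $z(s)$ lies in the open set $\{v:|v|_X<1\}$. On that set, the $\kappa$ terms vanish, and so do the terms of (\ref{pilot}) with $i\notin\mathcal I$. Thus the objective (\ref{pilot}) at $\beta_0+v$ equals $\ell_s(v)$ there. It follows that $\beta_0+z(s)$ is a strict local minimizer of the convex function (\ref{pilot}), and hence its unique global minimizer.

\emph{Step 5: proof of} (ii). Let $f(s)=\sum_{i,j}a_{ij}r_{ij}(X_{ij}^Tz(s))$ and $\|a\|^2=\sum_{i,j}a_{ij}^2$. By (\ref{flip}), $f$ is odd, so its conditional mean is zero. For $l\in\mathcal I$, Taylor's formula gives
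\[
|f(s^l)-f(s)-b^T\Delta_l|\le\sum_{i,j}|a_{ij}|(X_{ij}^T\Delta_l)^2,\qquad b=\sum_{i,j}a_{ij}r_{ij}'(X_{ij}^Tz(s))X_{ij}.
\]
Here $\|b\|^2\le Cn\delta^2\|a\|^2$, by (\ref{basic}). By (\ref{infl}), the entries $(X_{ij}^T\Delta_l)^2$ sum to at most $Cnp/N^2$ over $(i,j)$, and to at most $Cp/N$ over $l$. Schur's bound yields
\[
\sum_l\{f(s^l)-f(s)\}^2\le C\Big(\frac{n\delta^2}N+\frac{np^2}{N^3}\Big)\|a\|^2\le C\frac h{q^2}\|a\|^2 .
\]
The variance bound in (\ref{cube}) now proves (ii), since the sum in (ii) is zero off $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bias}]
Hoeffding's inequality and a union bound give the first claim. We may therefore expand each $\logit\bar Y_g$ to second order around $\pi_g=\sigma(\lambda_g^0)$, with remainder at most $C|\bar Y_g-\pi_g|^3$. The average remainder is $O_p(K^{-3/2})$. The quadratic term for group $g$ has mean
\[
\frac12\logit''(\pi_g)\frac{\pi_g(1-\pi_g)}K=\frac{2\pi_g-1}{2K\pi_g(1-\pi_g)}=\frac{\sinh\lambda_g^0}K,
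\]
and the average of the quadratic terms has variance $O(p^{-1}K^{-2})=o(K^{-2})$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Balan, R. M. and Schiopu-Kratina, I. (2005). Asymptotic results with generalized estimating equations for longitudinal data. \textit{Ann. Statist.} \textbf{33} 522--541.

Bonhomme, S., Jochmans, K. and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities}. Oxford Univ. Press.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \textit{Ann. Statist.} \textbf{39} 1012--1041.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

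Chardon, H., Lerasle, M. and Mourtada, J. (2024). Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \textit{Econom. J.} \textbf{21} C1--C68.

Fithian, W. and Hastie, T. (2014). Local case-control sampling: Efficient subsampling in imbalanced data sets. \textit{Ann. Statist.} \textbf{42} 1693--1724.

Friedman, J., Hastie, T. and Tibshirani, R. (2000). Additive logistic regression: A statistical view of boosting. \textit{Ann. Statist.} \textbf{28} 337--407.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. \textit{J. Multivariate Anal.} \textbf{73} 120--135.

Koltchinskii, V. (2022). Estimation of smooth functionals in high-dimensional models: Bootstrap chains and Gaussian approximation. \textit{Ann. Statist.} \textbf{50} 2386--2415.

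Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \textit{Probab. Theory Related Fields} \textbf{113} 221--253.

Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \textit{Biometrika} \textbf{73} 13--22.

Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \textit{Econometrica} \textbf{16} 1--32.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \textit{Ann. Statist.} \textbf{16} 356--366.

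Powell, J. L. (1986). Symmetrically trimmed least squares estimation for Tobit models. \textit{Econometrica} \textbf{54} 1435--1460.

Sur, P. and Cand\`es, E. J. (2019). A modern maximum-likelihood theory for high-dimensional logistic regression. \textit{Proc. Natl. Acad. Sci. USA} \textbf{116} 14516--14525.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} \textbf{12} 389--434.

Wang, L. (2011). GEE analysis of clustered binary data with diverging number of covariates. \textit{Ann. Statist.} \textbf{39} 389--417.

Xie, M. and Yang, Y. (2003). Asymptotics for generalized estimating equations with large cluster sizes. \textit{Ann. Statist.} \textbf{31} 310--347.

\endgroup
\end{document}
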